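# Complementing nondeterministic space below log n by a group action

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Immerman–Szelepcsényi theorem is restricted to space bounds of at least $\log n$, because its proof stores positions of the input. We show how to avoid storing them. For machines that can read the address of their input head, nondeterministic space $S$ is closed under complementation whenever $S(n)\ge\sqrt{\log n\,\log\log n}$. For ordinary Turing machines the same bound holds on almost all inputs. For machines with one pebble, nondeterministic space $o(\log n)$ is closed under complementation. Our tool is a recursion in which guesses are checked by translating shared registers. It also solves the tree evaluation problem nondeterministically in polynomial time and space $O(\log n\sqrt{\log\log n})$.

## 1. Introduction

Nondeterministic space is closed under complementation (Immerman 1988; Szelepcsényi 1988), provided the machine has room to write down a position of its input. Aubert and Seiller (2016) characterized **co-NL** through pointer machines and a group action without using this theorem, and they suggested that such tools could shed new light on it. This paper uses a group action to carry the theorem below the logarithm.

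Closure under complementation between $\log\log n$ and $\log n$ is an old problem (Szepietowski 1994). It holds for unary languages (Geffert 1993). It also holds for branching programs of restricted width, where the complementing program may be much longer (Damm and Holzer 1996). Geffert (2000) complemented a sublogarithmic machine in the same space, but by a machine equipped with an additional pebble. In the last two results, the position that inductive counting must remember is stored outside the memory being measured. On the negative side, two-way finite automata can need exponentially many states to be complemented (OpenAI 2026).

We prove the following, with no constructibility assumption.

- If machines can read, but not store, the address of their head, then space $S\ge\sqrt{\log n\,\log\log n}$ is closed under complementation (Theorem 9).
- For ordinary machines, the same closure holds for languages of indexed words (Corollary 10). For arbitrary binary languages, the space bound is met on almost all inputs (Theorem 11).
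- For the one-pebble machines of Chang et al. (1986), space $o(\log n)$ is closed under complementation, without a second pebble (Theorem 12).

The input is cut into nested intervals, and paths are counted from the short intervals to the long ones. Keeping one count for each level of this recursion would be too expensive. The same difficulty defines the tree evaluation problem, which was proposed as a way to separate **L** and **NL** from **P** (Cook et al. 2012). Cook and Mertz (2024) solved that problem in space $O(\log n\log\log n)$, and a factor $\log\log\log n$ was later saved by Stoeckl and by Goldreich (2024). Their method evaluates the function at a node on all possible arguments. We cannot do that, because a counting procedure is reliable only when it is given the true count.

We guess the argument once, use it, forget it, and then check that the guess was right. Applied to tree evaluation itself, this gives nondeterministic space $O(\log n\sqrt{\log\log n})$ in polynomial time (Theorem 14). We know of no earlier nondeterministic bound below the deterministic one.

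Several ingredients are borrowed. Computing in registers that are already full is the principle of catalytic computation (Buhrman et al. 2014), and our cancellation identity is of the kind used by Ben-Or and Cleve (1992). Testing equality through a sum of squares goes back to Behrend (1946), and rounding inner products appears in the induced matchings of Fischer et al. (2002). Henzinger, Pyne and Ragavan (2026) use inner products of matching vectors for deterministic tree evaluation, with a much larger catalytic memory. What we add is the checked guess and its use in a recursive count.

We do not settle closure for ordinary machines on all inputs, nor do we place the general tree evaluation problem in **NL**.

### Outline

Section 2 presents the machines and their graphs. Section 3 explains how a guess is checked. Section 4 combines this check with inductive counting, and Section 5 derives the closure theorems. Section 6 treats tree evaluation and does not depend on Sections 4 and 5.

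## 2. Machines and Their Graphs

An input of length $n$ is written between two end markers, on the cells $0,\dots,N$, where $N=n+1$. Logarithms are in base 2. Short inputs are handled by the finite control.

**Definition 1 (Machines).** An *ordinary machine* is a nondeterministic Turing machine with a two-way read-only input head and a work tape.

An *addressed machine* can moreover write a number $j$ in binary and receive bit $j$ of the position of its input head, or learn that this position has no such bit.

A *pebble machine* is an ordinary machine with one pebble, initially on cell 0. It sees whether the pebble is on the scanned cell, and if so may carry it along in its move.

A machine works in space $S$ if every computation on an input of length $n$ uses $O(S(n))$ work cells. It accepts a word if some computation does.

**Definition 2 (Procedures).** A run of a nondeterministic procedure is *successful* if it returns. The procedure *computes* a value, or a transformation of the memory, if from every admissible starting state it has a successful run, and every successful run produces that value or transformation.

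Such procedures can be composed like deterministic ones. We use the Immerman–Szelepcsényi algorithm in the following form: given a procedure that computes adjacency in a graph with $\nu$ vertices, one computes reachability with $O(\log\nu)$ additional bits.

**Definition 3 (Band graphs).** A *band graph* of width $W$ is a directed graph on $\{0,\dots,N\}\times\{1,\dots,W\}$ whose edges $(i,q)\to(i',q')$ all satisfy $|i-i'|\le1$.

The *boundary* of an interval $I=[l,r]$ consists of the vertices at positions $l$ and $r$. We write $R_I$ for the set of ordered pairs of boundary vertices joined by a path, possibly empty, that stays in $I$. Thus $|R_I|\le4W^2$.

The configurations of an ordinary or addressed machine that use at most $s$ work cells form a band graph of width $2^{O(s)}$.

**Definition 4 (Rulers).** A *ruler* of height $H\ge1$ is a chain of sets of positions
$$\{0,\dots,N\}=M_0\supseteq M_1\supseteq\dots\supseteq M_H=\{0,N\}.$$
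An *interval of level $j$* joins two consecutive elements of $M_j$. Its *children* are the intervals of level $j-1$ that it contains. The ruler has *arity* $B$ if no interval has more than $B$ children.

A machine that recognizes the sets $M_j$ needs no name for an interval. It is enough to know the level and to keep the head at the left end.

## 3. Checking a Guess by a Group Action

**Definition 5 (Codes).** Let $g\ge1$ and $K\ge5$ be integers. A *$(g,K)$-code* is a finite set $C\subseteq\mathbf Z^m$ whose distinct elements $a,v$ satisfy
$$3g\le\|a-v\|^2\le(K-2)g .$$

A *register* holds an element of the group $(\mathbf Z/gK\mathbf Z)^{3m}$, which acts on itself by translation. Define $\varphi,\psi:\mathbf Z^m\to\mathbf Z^{3m}$ by replacing each coordinate $x$ with $(x^2,-2x,1)$ and with $(1,x,x^2)$ respectively. Then
$$\langle\varphi(v),\psi(a)\rangle=\|a-v\|^2 .$$
For $\alpha\in\mathbf Z/gK\mathbf Z$, represented in $\{0,\dots,gK-1\}$, let $[\alpha]=\lfloor\alpha/g\rfloor\in\mathbf Z/K\mathbf Z$.

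Let $X$ and $Y$ be registers with arbitrary contents, and let $v\in C$ be unknown. Suppose that we have subroutines computing the translations of $X$ or $Y$ by $\pm\varphi(v)$ or $\pm\psi(v)$, and changing nothing else. Let $P$ be a procedure that takes an element of $C$ and does not touch $X$ or $Y$. The program $\mathrm{Check}(P)$ uses a variable $z\in\mathbf Z/K\mathbf Z$.

1. Set $z:=[\langle X,Y\rangle]$.
2. Translate $X$ by $\varphi(v)$.
3. Guess $a\in C$. Add $[\langle X,\psi(a)\rangle]$ to $z$, add $\psi(a)$ to $Y$, and run $P(a)$. Erase $a$.
4. Translate $X$ by $-\varphi(v)$.
5. Subtract $[\langle X,Y\rangle]$ from $z$. Fail unless $z\in\{0,-1\}$.
6. Translate $Y$ by $-\psi(v)$.

**Lemma 6 (Checked guess).** *A run that reaches step 5 passes its test if and only if $a=v$. Hence, if $P(v)$ computes a result, then $\mathrm{Check}(P)$ computes the same result and restores $X$ and $Y$. This holds whatever $P$ returns on other arguments.*

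*Proof.* Let $X_0,Y_0$ be the initial contents. The three inner products are
$$\alpha=\langle X_0,Y_0\rangle,\qquad\beta=\langle X_0+\varphi(v),\psi(a)\rangle,\qquad\gamma=\langle X_0,Y_0+\psi(a)\rangle .$$
So $\alpha+\beta-\gamma\equiv\|a-v\|^2\pmod{gK}$. Dividing by $g$ and accounting for the three roundings, the final $z$ is congruent modulo $K$ to an integer
$$e=\|a-v\|^2/g+\theta,\qquad -2<\theta<1 .$$
If $a=v$, then $e\in\{0,-1\}$. If $a\ne v$, then $1<e<K-1$ and the test fails.

In a successful run, therefore, $P$ was run on $v$, step 4 undid step 2, and step 6 undid the change made to $Y$ in step 3. Guessing $a=v$ gives a successful run. ∎

The guess exists only during step 3, which calls no translation subroutine. When these subroutines are recursive, the registers and the space used by step 3 can therefore be shared by all levels. For the test itself, each level keeps only $z$.

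## 4. Counting Along a Ruler

Fix a band graph of width $W$ and a ruler of height $H$ and arity $B$. Put
$$\mu=\lceil\log(4BW^2)\rceil+1 .$$
We assume that $W$, $B$ and $H$ are available, and that the following can be done in space $O(\mu+\log H)$.

- **(A)** Compute whether the scanned position belongs to a given $M_j$.
- **(B)** From a vertex at the scanned position, move along a nondeterministically chosen edge. Every edge must be a possible choice.
- **(C)** Compute whether a given edge leaving the scanned position is present.

Of course (C) implies (B). We list them separately because they differ for pebble machines.

For an interval $I$ of positive level, let
$$\sigma(I)=\sum_{J\text{ child of }I}|R_J|\ <\ 2^\mu .$$
A *question about $I$* is either a prime $p$, answered by $|R_I|\bmod p$, or a pair of boundary vertices, answered by whether it lies in $R_I$. All procedures below start and finish with the head at the left end of their interval.

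### 4.1. One level

**Lemma 7.** *Given $\sigma(I)$, the answer to a question about $I$ can be computed in space $O(\mu+\log H)$ using only (A) and (B). For an interval of level 0, it can be computed in the same space using (C).*

*Proof.* At level 0 we apply the Immerman–Szelepcsényi algorithm to the $2W$ vertices of the interval.

Let $I$ have positive level. Name its children by their ranks, which take $O(\log B)$ bits. By (A), the head can go to a child of a given rank and come back to the left end of $I$. We can confirm that $(x,y)\in R_J$ by following a guessed path from $x$ to $y$, failing if it leaves $J$. The ends of $J$ are recognized by (A) and told apart by the direction from which they are reached.

Knowing $\sigma(I)$ turns confirmation into decision. Enumerate all triples $(J,x,y)$, and for each one either skip it or confirm it. Fail unless exactly $\sigma(I)$ triples were confirmed. A successful run has confirmed exactly the true triples, so it tells us whether any given triple is true.

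Now form the graph whose vertices are the boundary vertices of the children and whose edges are the pairs in $\bigcup_JR_J$. It has at most $(B+1)W$ vertices, and we can compute its adjacency. A path inside $I$ between boundary vertices splits, at its visits to the boundaries of the children, into paths that each stay inside one child. Conversely, such paths can be concatenated. So $R_I$ is the reachability relation of this graph, restricted to the boundary of $I$. The Immerman–Szelepcsényi algorithm computes it, and enumerating pairs gives $|R_I|$. ∎

If this procedure is given a wrong integer below $2^\mu$, its answer is meaningless. It still respects the space bound, and it puts the head back if it returns.

### 4.2. All levels

**Proposition 8.** *Under (A), (B) and (C), reachability between two vertices at position 0 can be computed in space $O(\mu+H\log\mu)$.*

*Proof.* Let $p_1<\dots<p_m$ be the first primes, with $m$ minimal such that their product exceeds $2^\mu$. By Chebyshev's estimates, $p_m=O(\mu)$ and $m=O(\mu/\log\mu)$. Encode an integer $0\le x<2^\mu$ by
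$$E(x)=\big(2(x\bmod p_1),\dots,2(x\bmod p_m)\big).$$
The map $E$ is injective. The squared distance between distinct codewords lies between $4$ and $4mp_m^2$. They thus form a $(1,K)$-code with $K=4mp_m^2+2=\mu^{O(1)}$. We allocate two global registers $X,Y$, each of $O(m\log K)=O(\mu)$ bits.

We define, by induction on the level, a procedure $\mathrm{Ask}(I,Q)$. For any contents of $X$ and $Y$, it computes the answer to the question $Q$ and leaves both registers unchanged.

At level 0 we use Lemma 7. At a positive level we run $\mathrm{Check}(P)$ with $v=E(\sigma(I))$. Step 3 guesses an integer $x<2^\mu$ and takes $a=E(x)$. The procedure $P$ applies Lemma 7 with $x$ in place of $\sigma(I)$ and records the answer.

The translations are done one prime at a time. For each $i\le m$, sweep through the children $J$ of $I$ and add up the values $\mathrm{Ask}(J,p_i)$ modulo $p_i$. This gives $\sigma(I)\bmod p_i$. Update the three corresponding coordinates of the register and return to the left end of $I$.

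This sweep does not count the children. It moves to the next element of $M_{j-1}$, where $j$ is the level of $I$, and stops on reaching an element of $M_j$. By induction the recursive calls preserve the registers, even when a translation is only partly done. So the translations are computed, and Lemma 6 shows that $\mathrm{Ask}(I,Q)$ is correct.

During a recursive call, a level keeps its step number, $z$, the prime it was asked about, its recorded answer, the current $p_i$ and a sum modulo $p_i$. This is $O(\log\mu)$ bits. The question at the root is a pair of vertices and is stored once. The registers, the current level and the space used by step 3 are shared. All these fields have fixed lengths, so the bound also holds on runs that fail. ∎

## 5. Closure under Complementation

Given a machine and a number $s$, we *truncate* it as follows. When it accepts, or tries to use more than $s$ work cells, it walks to cell 0 and enters one of two special memory states, *accepted* or *overflow*. If *overflow* is unreachable, the original machine accepts exactly when *accepted* is reachable.

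### 5.1. Addressed machines

**Theorem 9.** *If an addressed machine accepts $A$ in space $S$, then an addressed machine accepts the complement of $A$ in space*
$$S(n)+\sqrt{\log n\,\log\log n}.$$

*Proof.* The address of the right end marker gives $\lfloor\log N\rfloor$. From it we compute an integer $s_0=\Theta(\sqrt{\log n\log\log n})$.

For $s\ge s_0$, consider the band graph of the machine truncated at $s$. Let $M_j$ consist of $N$ and the multiples of $2^{js}$ up to $N$. This is a ruler of arity $2^s$ and height $H=\lceil(\log N)/s\rceil$, and $\mu=\Theta(s)$. Test (A) inspects the low bits of the address. Tests (B) and (C) simulate one step. Proposition 8 therefore uses space
$$O\big(s+(1+(\log n)/s)\log s\big)=O(s),$$
since $(\log s)/s$ is eventually decreasing and $(\log n)(\log s_0)/s_0=O(s_0)$.

Start with $s=s_0$ and compute whether *overflow* is reachable. If it is, increase $s$ and start again. If it is not, compute whether *accepted* is reachable, and accept when the answer is no. Every answer returned is correct, so on every computation $s$ stays within $O(s_0+S(n))$. ∎

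### 5.2. Ordinary machines

The *indexed form* of $a_1\cdots a_n$ is the word
$$\#\,\mathrm{bin}(1)\,a_1\,\#\,\mathrm{bin}(2)\,a_2\cdots\#\,\mathrm{bin}(n)\,a_n ,$$
where $\#$ and the binary digits are new symbols.

**Corollary 10.** *Let $S(n)\ge\sqrt{\log n\,\log\log n}$. If an ordinary machine accepts a set of indexed words in space $S$, then an ordinary machine accepts its complement in space $S$.*

*Proof.* The format can be checked deterministically in space $O(\log\log n)$ (Stearns, Hartmanis and Lewis 1965), and we accept ill-formed words.

The indexed form of a word of length $n$ has a length $n'=\Theta(n\log n)$ that depends only on $n$. An ordinary machine on the indexed form and an addressed machine on the underlying word simulate each other. The only extra memory needed is an offset within one record, which takes $O(\log\log n)$ bits. Apply Theorem 9 with the bound $n\mapsto S(n')$. ∎

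Indices are seldom needed, because almost every word contains a ruler.

**Theorem 11.** *Let an ordinary machine accept $A\subseteq\{0,1\}^*$ in space $S$, and put $t=\lceil\sqrt{\log n\,\log\log n}\,\rceil$. There is an ordinary machine accepting exactly the complement of $A$ with the following property. For large $n$, outside a fraction $2^{-t}$ of $\{0,1\}^n$, every word it accepts has an accepting computation in space $O(S(n)+t)$.*

*Proof.* The machine guesses positive integers $s,t,H$. For $0<j<H$, let $M_j$ consist of $0$, $N$, and the positions at which a factor $0^{jt}$ ends. Test (A) needs only a counter up to $jt$.

The machine checks that this ruler has arity $B=2^{3t}$. It then uses Proposition 8, and accepts if neither *overflow* nor *accepted* is reachable. It never accepts a word of $A$. Every other word is accepted with $H=1$ and sufficiently large $s$ and $t$.

Now take $t$ as in the statement, $H=\lceil(\log n)/t\rceil$, and a sufficient $s=O(S(n))$. The space used is $O(S(n)+t)$. It remains to bound the probability that the arity check fails on a random word.

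Suppose that an interval of level $j<H$ has more than $B$ children. Then some $B$ consecutive elements of $M_{j-1}$ all lie outside $M_j$. Fix the position of the first one and expose the word from left to right. On reaching an element of $M_{j-1}$, make a trial: expose the next $t$ letters, then resume after them. With conditional probability $2^{-t}$ these letters are all zeros, which produces an element of $M_j$.

A trial passes at most $t+1$ elements of $M_{j-1}$. So at least $\lfloor B/(t+1)\rfloor\ge2^{2t}$ successive trials must fail, which has probability at most $\exp(-2^t)$. There are at most $nH$ choices of level and starting position.

At the top level, the expected number of elements of $M_{H-1}\setminus\{0,N\}$ is at most $n2^{-(H-1)t}\le2^t$. By Markov's inequality, it reaches $B$ with probability at most $2^{-2t}$. The total failure probability is at most $nH\exp(-2^t)+2^{-2t}\le2^{-t}$ for large $n$. ∎

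### 5.3. Pebble machines

**Theorem 12.** *Let $S(n)\ge\log\log n$. If a pebble machine accepts $A$ in space $S$, then a pebble machine accepts the complement of $A$ in space $S(n)+\sqrt{S(n)\log n}$. In particular, the languages accepted by pebble machines in space $o(\log n)$ are closed under complementation.*

*Proof.* *Reading addresses.* By walking from cell 0 to the pebble, the machine finds the position of the pebble modulo any small prime. It first visits all positions $1\le i\le N$, finds for each the least prime not dividing $i$, and keeps the largest such prime $\nu$. The product of the primes below $\nu$ is at most $N$, and the product of the primes up to $\nu$ exceeds $N$. Hence $\nu=O(\log n)$, and the residues modulo these primes determine every position.

Conversion from residues to binary takes space logarithmic in the length of the list of residues (Chiu, Davida and Litow 2001). So any bit of the position of the pebble can be computed in space $O(\log\log n)$, without moving the pebble. From now on, "the scanned position" means the position of the pebble.

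*The graph.* Truncate the given machine at $s$, letting it fetch its pebble before walking to cell 0. Take as vertices the configurations in which the head is on the pebble. An edge is either one step that keeps the two together, or an excursion of the head up to its first return to the pebble. This is a band graph of width $W=2^{O(s)}$. Direct simulation gives (B). We use the ruler of multiples of $2^{jt}$, where $t=\Theta(\sqrt{s\log n})$, and so obtain (A).

*Deciding edges.* Let $U_i$ be the set of pairs $(q,q')$ of memory states such that, with the pebble at $i$, the head can start at $i-1$ in state $q$ and first reach $i$ in state $q'$. Define $V_i$ symmetrically on the right, with $U_0=V_N=\emptyset$.

With the pebble at $i$, membership in $U_i$ can be confirmed by simulation. Given $|U_i|$, it can therefore be computed by the enumeration used in Lemma 7. Membership in $U_{i+1}$ is then a reachability problem on the $W$ states at cell $i$. Its edges are the stationary steps and the left steps followed by a pair of $U_i$, and the path ends with a right step. Thus $|U_{i+1}|$ can be computed from $|U_i|$ in space $O(s)$, and likewise $|V_{i-1}|$ from $|V_i|$. The two numbers $|U_i|$ and $|V_i|$ give (C) at position $i$.

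*The recursion.* We run Proposition 8 and pass two parameters, $|U_l|$ and $|V_r|$, to each call on an interval $[l,r]$. At the root both are zero. Before calling a child, we compute its parameters by sweeping to it from the two ends of its parent. The rank of the child is needed only during these sweeps, which make no recursive call, so it is kept in the shared space. At a leaf $[i,i+1]$, the parameters give (C) at both positions, and this is the only place where (C) is used.

Each level now keeps $O(s)$ bits, for $s\ge\log\log n$. The total space is
$$O\big(s+t+(1+(\log n)/t)\,s\big)=O\big(s+\sqrt{s\log n}\big).$$
Start with $s=\Theta(\log\log n)$ and increase $s$ as in Theorem 9. For the last assertion, apply the bound to $\max(S(n),\log\log n)$. ∎

## 6. Tree Evaluation

An instance of *tree evaluation* is a complete binary tree of height $h\ge1$. Each leaf carries a value in $\{1,\dots,k\}$. Each internal node $u$ carries the table of a function $f_u:\{1,\dots,k\}^2\to\{1,\dots,k\}$, which is applied to the values of its children. The task is to find the value of the root. Put $b=\max(2,\lceil\log k\rceil)$. The length $n$ of the instance satisfies $\log n=\Theta(h+b)$.

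Section 4 used codes with $g=1$, so it did no rounding. Rounding lets us trade the size of the registers against the memory kept at each level.

**Proposition 13.** *For every integer $1\le\lambda\le\lceil\log b\rceil$, an ordinary machine given $\lambda$ computes the value of the root in polynomial time and space*
$$O\!\left(h\lambda+\frac{b\log b}{\lambda}\right),$$
*with exactly one successful run.*

*Proof.* *The code.* Let $d$ be the least multiple of 12 with $\lambda d\ge6b$. Then $\lambda d=O(b)$. For a random binary Toeplitz matrix $T$ with $\lambda d$ rows and $b$ columns, and a fixed $x\ne0$, the vector $Tx$ is uniform. By Hoeffding's inequality, it has fewer than $\lambda d/4$ ones with probability at most
$$e^{-\lambda d/8}\le e^{-3b/4}<2^{-b}.$$
Some $T$ therefore gives at least $\lambda d/4$ ones for every $x\ne0$. Exhaustive search finds the first such matrix in space $O(b)$ and time $2^{O(b)}$.

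Identify values with words of $b$ bits, and let $E(x)\in\{0,\dots,2^\lambda-1\}^d$ be $Tx$ cut into digits of $\lambda$ bits. Distinct values differ in at least $d/4$ digits. So the squared distance between two distinct vectors $(E(x),E(y))$ lies between $d/4$ and $2d\,4^\lambda$. These vectors form a $(g,K)$-code in $\mathbf Z^{2d}$, with
$$g=d/12,\qquad K=24\cdot4^\lambda+2 .$$

We allocate three registers. Each has a half for the left child and a half for the right child, and occupies
$$O\big(d(\lambda+\log d)\big)=O\big((b\log b)/\lambda\big)$$
bits.

*The recursion.* We define a procedure that takes a node $u$, a register $Z$, one half of it, and a map $\chi\in\{\pm\varphi,\pm\psi\}$. It computes the translation of that half by $\chi(E(\mathrm{val}(u)))$ and changes nothing else.

At a leaf it reads the value. At an internal node with children $u_0,u_1$, let $X,Y$ be the two registers other than $Z$, and run $\mathrm{Check}(P)$ with
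$$v=\big(E(\mathrm{val}(u_0)),E(\mathrm{val}(u_1))\big).$$
Each of the three translations consists of two recursive calls, one for each half. Step 3 guesses two values $x,y$, and $P$ adds $\chi(E(f_u(x,y)))$ to the chosen half of $Z$.

Lemma 6 and induction give correctness. They also show that the successful run is unique, since every guess is forced. To obtain the answer, call the procedure at the root and record $f_u(x,y)$ in its step 3.

Each level keeps $z$ and a constant number of control bits, that is, $O(\lambda)$ bits. Looking up a table uses $O(h+b)$ shared bits. Every run makes $O(6^h)$ calls, each taking polynomial time apart from its own recursive calls. ∎

**Theorem 14.** *Tree evaluation can be solved nondeterministically, with a unique successful run, in polynomial time and space $O(\log n\sqrt{\log\log n})$. For every constant $c$, its restriction to $k\le n^{c/\log\log n}$ is in **NL**.*

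*Proof.* Apply Proposition 13 with $\lambda=\lceil\sqrt{\log b}\,\rceil$ for the first assertion. For the second take $\lambda=1$, and note that $b\log b=O(\log n)$. ∎

## 7. Conclusion and Perspectives

Down to space $\sqrt{\log n\log\log n}$, complementation does not require storing a position. It is enough to recognize a ruler. The classical algorithm is still used, but only on small graphs, and the group action carries its counts from one scale to the next.

For ordinary machines the problem remains open. Corollary 10 and Theorem 11 restrict where a counterexample in this range could lie: its hard inputs can be neither indexed nor typical. Below this range, we do not know whether addressed machines are closed under complementation.

For tree evaluation, the gap to **NL** comes from a single place. With constant precision, our registers take $O(b\log b)$ bits to check a guess of $b$ bits. A group action that performs the same check on registers of $O(b)$ bits, and is computable in space $O(b)$, would put tree evaluation in **NL**.
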